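\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newcommand{\proc}[1]{\textnormal{\scshape#1}}
\newcommand{\lgs}{\lg^{*}}
\newcommand{\lgss}{\lg^{**}}
\newcommand{\lgst}[1]{\lg^{*(#1)}}
\DeclareMathOperator{\rank}{rank}

\title{Deterministic In-Place Sorting: \\ Comparisons and Moves Below the Iterated Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
  A long-standing goal in sorting is an in-place algorithm that makes
  $n\lg n+O(n)$ comparisons and $O(n)$ element moves in the worst case.
  The best deterministic result, by Xu and Chick (2026), spends $O(tn)$
  moves to get $n\lg n+O(n\lg^{(t)}n)$ comparisons, where $\lg^{(t)}$
  is the logarithm applied $t$ times. We show that this trade-off is
  not inherent: each of the $t$ logarithms can be replaced by $\lgs$.
  In particular, $O(n)$ moves suffice for $n\lg n+O(n\lgs n)$
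  comparisons, and $O(n\lgss n)$ moves suffice for $n\lg n+O(n)$
  comparisons, where the previous bound was $O(n\lgs n)$ moves. The new
  ingredient is an implicit structure that locates free space by
  comparisons which the sorting algorithm has to make anyway. Whether
  both linear bounds can hold at once remains open.
\end{abstract}

\section{Introduction}

Heapsort~\cite{W64}, published in 1964, sorts $n$ elements with
$O(n\lg n)$ comparisons and works \emph{in-place}, i.e., besides the
input array it needs only $O(1)$ words and room for one element. It
also moves elements $\Theta(n\lg n)$ times. Sorting requires
$\lg n!=n\lg n-\Theta(n)$ comparisons but only $\Theta(n)$ moves, and
the problem of approaching both bounds in-place goes back to Munro and
Raman~\cite{MR92}, who obtained $O(n)$ moves with $O(n^{1+\varepsilon})$
comparisons.

Reinhardt~\cite{R92} achieved $n\lg n+O(n)$ comparisons with
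$\varepsilon n\lg n$ moves, and Katajainen and Pasanen~\cite{KP99} were
the first to combine $O(n\lg n)$ comparisons with $o(n\lg n)$ moves.
Franceschini and Geffert~\cite{FG05} reached $O(n)$ moves with
$2n\lg n+o(n\lg n)$ comparisons, which Geffert and Gajdo\v{s}~\cite{GG11}
lowered to $n\lg n+O(n\lg\lg n)$. The strictly implicit priority queue
of Brodal, Nielsen and Truelsen~\cite{BNT15} gives another algorithm
with $O(n\lg n)$ comparisons and $O(n)$ moves.

Recently Xu and Chick~\cite{XC26} gave a randomized algorithm with
$O(n)$ moves and, with high probability, $n\lg n+O(n)$ comparisons.
Their deterministic algorithm makes $n\lg n+O(n\lg^{(t)}n)$ comparisons
and $O(tn)$ moves. This leaves the worst case open. In particular, it
was not known whether every further logarithm must be paid for by
moving all elements once more, in which case $n\lg n+O(n)$ comparisons
would force $\Omega(n\lgs n)$ moves.

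\paragraph{Our Contribution}
We answer the last question in the negative. Write $\lgst{t}n$ for the
result of applying $\lgs$ to $n$ a total of $t$ times, and $\lgss n$
for the least $t$ with $\lgst{t}n\le1$. For every $1\le t\le\lgss n$ we
sort in-place and deterministically with
\[
  n\lg n+O(n\lgst{t}n)\ \text{comparisons and}\ O(tn)\ \text{moves}
\]
in the worst case (Theorem~\ref{thm:main}). Already $t=1$ improves on
the comparison bound of~\cite{XC26} for every constant value of their
parameter. For $t=\lgss n$ the sum of comparisons and moves drops from
$n\lg n+O(n\lgs n)$ to $n\lg n+O(n\lgss n)$. Table~\ref{tab:bounds}
lists the bounds. We do not reach the final goal, since a factor
$\lgss n$ remains in the number of moves. The algorithm is not stable,
and its constants make it of theoretical interest only.

We build on the idea behind the singles structure of~\cite{BNT15}.
There, an index kept by density maintenance is searched by looking at
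keys only, and its polylogarithmic updates vanish when amortized over
buckets of larger polylogarithmic size. In Section~\ref{sec:free} we
nest such indexes and give them a different task: a search does not
find the place where an element belongs, but a place that is still
free. Section~\ref{sec:sort} puts this into a sorting algorithm, whose
outer layers are taken from earlier work. The phases and the unsorted
buckets are from~\cite{FG05}, and the collection of elements in front
of the buckets is from~\cite{GG11}. It was shown in~\cite{XC26},
using~\cite{KP99}, that the top-level search and the final sorting of
the buckets lose only $O(1)$ comparisons per element. We include proofs
of these parts in the form we need. Elements are assumed distinct until
Appendix~\ref{app:identical}, which removes the assumption.

\begin{table}[t]
\centering
\tabcolsep0.8ex
\caption{In-place sorting algorithms. Moves are given up to constant
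  factors. All bounds are deterministic and worst-case, except the one
  marked $\star$, which is randomized.}
\label{tab:bounds}
\begin{tabular}{lll}
 & Comparisons & Moves \\
\hline
Munro and Raman~\cite{MR92} & $O(n^{1+\varepsilon})$ & $n$ \\
Reinhardt~\cite{R92} & $n\lg n+O(n)$ & $n\lg n$ \\
Katajainen and Pasanen~\cite{KP99} & $n\lg n+O(n\lg\lg n)$ & $n\lg n/\lg\lg n$ \\
Franceschini and Geffert~\cite{FG05} & $2n\lg n+o(n\lg n)$ & $n$ \\
Geffert and Gajdo\v{s}~\cite{GG11} & $n\lg n+O(n\lg\lg n)$ & $n$ \\
Xu and Chick~\cite{XC26} & $n\lg n+O(n)\ \star$ & $n$ \\
 & $n\lg n+O(n\lg^{(t)}n)$ & $tn$ \\
 & $n\lg n+O(n)$ & $n\lgs n$ \\
Section~\ref{sec:sort} & $n\lg n+O(n\lgst{t}n)$ & $tn$ \\
 & $n\lg n+O(n)$ & $n\lgss n$ \\
\hline
\end{tabular}
\end{table}

\paragraph{Preliminaries}
We use a RAM with $O(1)$ words of $\Theta(\lg n)$ bits and the usual
arithmetic and shift instructions. Elements are only compared and
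swapped, and a swap counts as $O(1)$ moves. A step \emph{costs} $O(f)$
if its comparisons, moves and time are all $O(f)$. Logarithms are
binary, and $\lgs x$ is the number of times $\lg$ must be applied to
$x$ to obtain a value of at most~$1$.

We use two results as black boxes. Heapsort sorts $m$ elements in-place
at cost $O(m\lg m)$~\cite{W64}. The element of a given rank in a
multiset of size $m$ can be found, and the multiset partitioned around
it, in-place at cost $O(m)$~\cite{KP94}.

Two pivots will divide the elements into \emph{low}, \emph{active} and
\emph{high} ones, in increasing order. Only the active elements are
being sorted. The others serve as memory, by two standard techniques. A
position holding a high element is regarded as \emph{empty}, and an
element is moved there by a swap~\cite{K69}. A low and a high element
encode a bit by their order~\cite{M86}. Reading the bit takes one
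comparison and no moves, and writing it costs~$O(1)$.

Our structures are made of \emph{units} of six array positions: a
\emph{slot}, initially empty, a spare low element, and two bits. A unit
may be used just for its bits. When its slot holds an active element,
the two bits are the \emph{tag} of the element. Swapping two units
takes $O(1)$ moves and no comparisons, so tags travel without being
read. The spare lets us put a low element in the slot at any time.

A \emph{counter} modulo $s$, for $s$ a power of two, consists of
$\lg s$ encoded bits. Reading it takes $\lg s$ comparisons. In
contrast, starting from zero, an increment has amortized cost $O(1)$
and reveals whether the counter wrapped around.

\section{Finding free space}
\label{sec:free}

This section describes a structure, called a \emph{dispenser}, that
hands out $s$ distinct addresses one at a time. Its whole state is kept
in the array. A counter does this with $\lg s$ comparisons per address.
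A dispenser loses only $2^{O(\lgs s)}$.

\paragraph{Overview}
The comparisons that read a counter tell us nothing about the active
elements. We still make about $\lg s$ comparisons, but useful ones. We
take an active element that has yet to be sorted, called a
\emph{carrier}, search for it in a tree, and use the leaf it reaches as
the leading digit of the address. A smaller dispenser attached to the
leaf produces the other digits, using other carriers. When the smaller
dispenser is used up, we rearrange the keys of the tree so that no
search can reach its leaf again.

After such rearrangements we no longer know which interval of keys
belongs to a leaf, and decoding it would take as many comparisons as
the search. We therefore leave the carrier in a buffer that follows the
interval around, and decode the interval once for $\Theta(\lg s)$
carriers. Each of them later saves all but three of the comparisons
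spent on its search.

\subsection{Buffers and routers}

The first lemma pays one move per logarithm, as does the trade-off
of~\cite{XC26}, and we claim no novelty for it. We apply it to carriers
only.

\begin{lemma}
\label{lem:buffer}
For every power of two $p$ there is a structure of $O(p)$ units, a
\emph{buffer}, that accepts elements one by one at amortized cost
$O(1+\lgs p)$. On the $p$th element it reports that it is full and has
the elements in consecutive units. Removing them returns it to its
initial state.
\end{lemma}
\begin{proof}
For $p\le4$ use an array and a counter. Otherwise let $p'\le p/2$ be
the least power of two with $p'\ge\lg p$, and use an array of $p$
units, a counter modulo $p/p'$, and a buffer of capacity $p'$. Elements
enter the smaller buffer. When it is full we read the counter, move the
$p'$ elements to the indicated part of the array, and increment the
counter. This costs $O(p'+\lg p)$, which is $O(1)$ per element. The
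recursion has depth $O(\lgs p)$. \qed
\end{proof}

A \emph{router} is a perfect binary tree of height $H\ge1$ with $D=2^H$
leaves, laid out at fixed positions. An internal node is one unit. A
leaf has room for a \emph{record} of $Z$ units, a bit telling whether
it is occupied, and a bit telling whether it is \emph{live} or
\emph{dead}. The router stores a nonempty sequence of records from left
to right in distinct live leaves. Every record but the first has a
\emph{key}. The sequence of keys consists of active elements in
increasing order, possibly followed by high elements. Initially all
leaves are live. There are three operations.
\begin{itemize}
\item $\proc{Route}(x)$, for an active $x$, returns the leaf of the
  last record whose key is at most $x$, or of the first record if there
  is no such key.
\item $\proc{Split}(z)$ adds a given record directly after the record
  in leaf~$z$.
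\item $\proc{Kill}(z)$ makes the occupied leaf $z$ dead. Its record
  stays in the sequence.
\end{itemize}
The last two are \emph{updates} and may relocate records. The next
lemma adapts the usual density argument~\cite{IKR81,BFJ02} to dead
leaves.

\begin{lemma}
\label{lem:router}
Suppose the number of records never exceeds half the number of live
leaves. Then \proc{Route} takes $H$ comparisons and no moves. Building
the router and performing a sequence of only \proc{Split} or only
\proc{Kill} operations costs $O(DH^3(H+Z))$ in total, using a scratch
area of $O(DZ)$ units.
\end{lemma}
\begin{proof}
An internal node holds a high element if its right subtree has no
record, and otherwise a low element if its left subtree has no record.
In the remaining case it holds the key of the first record in its right
subtree. Thus a key is needed at exactly one node, the lowest common
ancestor of its record and the preceding one. \proc{Route} descends
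from the root and goes right if and only if the element at the node is
at most~$x$. In all three cases the wanted record stays in the current
subtree.

Let $a(v)$ and $\ell(v)$ be the numbers of records and live leaves
below a node~$v$. To \emph{spread} a node $v$ of height $h$ with
$1\le a(v)\le\ell(v)$, we move the keys held by the nodes of its
subtree into their records, move the records to the scratch area, put
the $k$th record in the $\lceil k\ell(v)/a(v)\rceil$th live leaf, and
refill the nodes. What a node holds is determined by scanning the
occupancy bits below it, so the cost is $O(2^h(H+Z))$. The subtree
stays nonempty and keeps its first record, so no other node is
affected. Afterwards every descendant $w$ of $v$ satisfies
\begin{equation}
\label{eq:spread}
  a(w)<\frac{a(v)}{\ell(v)}\,\ell(w)+1 .
\end{equation}
The router is built by spreading the root.

Let $\theta_h=1-h/(2H)$, and call a node $v$ of height $h$
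\emph{overfull} if $a(v)>\theta_h\ell(v)$. An update at $z$ leaves $z$
with two records, or dead with one record, so it makes $z$ overfull.
The root is never overfull. We find the lowest ancestor $v$ of $z$ that
is not overfull, by scanning subtrees of doubling size, and carry out
the update by spreading~$v$.

Let $h$ be the height of $v$, and let $w$ be its overfull child on the
path to~$z$. Consider the previous time that $v$ or an ancestor of $v$
was spread. Let $\ell_0$ be the value of $\ell(w)$ at that time, and
let $d\ge1$ be the number of updates below $w$ since then, including
the current one. By~\eqref{eq:spread}, the quantity
$a(w)-\theta_{h-1}\ell(w)$ was then less than
$(\theta_h-\theta_{h-1})\ell_0+1=1-\ell_0/(2H)$. It is now positive,
and each of the $d$ updates raised it by at most one. Hence
$2d\ge d+1>\ell_0/(2H)$, that is,
\[
  d>\ell_0/(4H).
\]

If all updates are splits, then $\ell_0=2^{h-1}$, and we charge
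$O(H(H+Z))$ to each of the $d$ updates. There are at most $D/2$
updates, and each is charged at most once per height. If all updates
are kills, then $\ell_0\ge1$ and $\ell(w)<(1-1/(4H))\ell_0$. Since
$\ell(w)$ is an integer that starts below $2^H$ and never grows, $w$
causes $O(H^2)$ spreads of~$v$. Summing over the $D/2^h$ nodes of each
height $h$ gives the bound. \qed
\end{proof}

\subsection{How to dispense addresses}

Fix a power of two $r$ and \emph{separators}
$\sigma_1,\ldots,\sigma_{r-1}$, which are active elements in increasing
order, possibly followed by high elements. For an active element $y$
let $\rank(y)\in[0,r)$ be the number of separators that are at
most~$y$. The sorting algorithm will need the rank of every carrier.
Without other information this takes $\lg r$ comparisons.

For a power of two $s$, let $s'$ be the least power of two with
$s'\ge\lg^4s$. Choose a constant $s_0\ge4$ such that $s/(2s')\ge\sqrt s$
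and $(s')'\le\lg s$ whenever $s>s_0$. A dispenser of capacity
$s\le s_0$ is a counter modulo~$s$. For $s>s_0$ put
\[
  D=2s/s' \qquad\text{and}\qquad q=D/4=2^j ,
\]
and let $p$ be the least power of two with $p\ge2j+1$. Both $j$ and $p$
are $\Theta(\lg s)$. A dispenser of capacity $s>s_0$ consists of
\begin{itemize}
\item a counter modulo $s$;
\item a router with $D$ leaves and $q$ records, where record $k$, for
  $0\le k<q$, contains the number $k$ and a buffer of capacity~$p$;
\item an array of $s$ units, the \emph{log}, and the encoded number of
  elements in it;
\item $D$ dispensers of capacity $s'$, its \emph{children}, one for
  each leaf.
\end{itemize}
The children are not part of the records, and the router never moves
them. For $k\ge1$ the key of record $k$ is the separator
$\sigma_{kr/q+g}$, where $0\le g<r/q$ is the \emph{offset} of the
dispenser. Elements cannot be copied, so the dispenser \emph{borrows}
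these separators. We assume that $q\le r$ and that the offsets of all
dispensers, nested ones included, are such that no separator is
borrowed twice. Section~\ref{sec:structure} arranges this.

Let $L(s)=0$ for $s\le s_0$ and $L(s)=1+L(s')$ otherwise. Two steps of
the recursion take $s$ to at most $\lg s$, so $L(s)\le2\lgs s$. The
addresses will lie in $[0,T(s))$, where $T(s)=2^{L(s)}s$. Note that
$T(s)=D\cdot T(s')$ for $s>s_0$.

An element is \emph{plain} if its first tag bit is~$0$. Carriers are
plain when they are supplied. A \emph{packet} of \emph{order} $j$ and
\emph{number} $k$ is a sequence of $p$ elements whose first tag bits
are~$1$, and whose second tag bits spell $1^j0$, then $k$ in $j$ bits,
then zeros. Since $j$ determines $p$, a concatenation of packets and
plain elements can be parsed from the left at cost $O(1)$ per element.

\paragraph{\proc{Draw}}
This operation returns an address and reports whether it was the $s$th
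call. If $s\le s_0$, it returns the value of the counter and increments
it. Otherwise it does the following.
\begin{enumerate}
\item Take a carrier $y$, compute $z=\proc{Route}(y)\in[0,D)$, and put
  $y$ in the buffer of the record in leaf~$z$. If the buffer becomes
  full, read the number $k$ of the record and append the $p$ elements
  to the log as a packet of order $j$ and number~$k$.
\item Call \proc{Draw} on child $z$, and let $\alpha$ be the result. If
  this was the $s'$th call of that child, perform $\proc{Kill}(z)$.
\item Increment the counter, which wraps around on the $s$th call, and
  return $z\,T(s')+\alpha$.
\end{enumerate}

\paragraph{\proc{Reset}}
This operation visits the dispenser and all dispensers nested in it.
From each it outputs the packets in the log. It also scans the buffers
and outputs the active elements found there, which are still plain. It
then clears all counters and logs, makes all leaves live, and spreads
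the root of every router.

A \emph{cycle} is a sequence of at most $s$ calls of \proc{Draw}
followed by a \proc{Reset}. The construction has the following
properties.

\begin{theorem}
\label{thm:dispenser}
Let $\Gamma(s)=8^{\lgs s}$. For a dispenser of capacity $s\ge2$:
\begin{enumerate}
\item[(a)] Each \proc{Draw} takes exactly $L(s)\le\Gamma(s)$ carriers.
  The addresses returned in a cycle are distinct and lie in $[0,T(s))$,
  where $T(s)\le\Gamma(s)s$.
\item[(b)] Every element $y$ of a packet of order $j$ and number $k$
  satisfies $kr/2^j\le\rank(y)<(k+2)r/2^j$.
\item[(c)] A cycle costs $O(\Gamma(s)s)$, not counting one search of
  $j+2$ comparisons for each carrier that ends up in a packet of
  order~$j$.
\item[(d)] It occupies $O(\Gamma(s)s)$ units. Initializing it, and
  borrowing or returning its separators, costs $O(\Gamma(s)s)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) One carrier is taken at each of the $L(s)$ levels, and
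$L(s)\le2^{L(s)}\le4^{\lgs s}$. At most $s/s'=D/2$ leaves are killed in
a cycle. So at least $D/2=2q$ leaves are live, and
Lemma~\ref{lem:router} applies. \proc{Route} returns only live leaves,
hence no child is called more than $s'$ times. By induction a child
returns distinct values in $[0,T(s'))$, and different children
contribute to disjoint ranges.

(b) The element $y$ was routed to record~$k$, and has moved with that
record since. If $k\ge1$, then $\sigma_{kr/q+g}\le y$, which gives the
lower bound. If $k<q-1$, then $y<\sigma_{(k+1)r/q+g}$, which gives the
upper bound because $g<r/q$. The lower bound for $k=0$ and the upper
bound for $k=q-1$ are trivial.

(c, d) Consider one dispenser in the nesting, of capacity $\hat s$, and
disregard its children. It is called at most $\hat s$ times. If
$\hat s\le s_0$, its size and cost are $O(1)$. Otherwise its router has
$H=j+2=O(\lg\hat s)$, $Z=O(\lg\hat s)$ and $D\le2\hat s/\lg^4\hat s$,
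and we have the following costs.
\begin{itemize}
\item The kills cost $O(DH^3(H+Z))=O(\hat s)$ by
  Lemma~\ref{lem:router}.
\item The buffers cost $O(\hat s(1+\lgs\hat s))$ by
  Lemma~\ref{lem:buffer}.
\item The counter is incremented but never read, at total cost
  $O(\hat s)$.
\item Forming a packet costs $O(p+\lg\hat s)=O(p)$, in total
  $O(\hat s)$.
\item Fewer than $qp$ carriers remain in buffers at the end. Their
  searches cost $O(qpH)=O(\hat s)$.
\end{itemize}
The size, and the cost of initializing, resetting, borrowing and
returning, are all $O(\hat s+D(H+Z))=O(\hat s)$. Since $Ds'=2s$, the
capacities at depth $d$ of the nesting sum to $2^ds$, and all
capacities sum to less than $2\cdot4^{\lgs s}s$. The claims follow from
$1+\lgs s\le2^{\lgs s}$. \qed
\end{proof}

\section{Sorting with $O(tn)$ moves}
\label{sec:sort}

We now give the sorting algorithm. We assume that $n$ exceeds a
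sufficiently large constant, independent of~$t$. Smaller inputs are
sorted by heapsort.

\paragraph{Overview}
The active elements are inserted into unsorted \emph{bags} of size
$O(b)$, which are ordered among themselves. Groups of $O(r)$
consecutive bags form \emph{segments}, and the segments are the records
of one large router. Both $b$ and $r$ are polylogarithmic. Decoding the
position of a bag is expensive, so a segment collects its new elements
in a \emph{funnel} and distributes them to its bags in batches.

A funnel combines elements into larger and larger \emph{bundles}, of
sizes $c_u<\cdots<c_1$. A bundle of size $c$ has many elements that can
act as carriers, and can afford a dispenser whose capacity is a tower
of height $\Omega(\lg c)$. So $O(1)$ moves per element let the bundle
size grow by a tower, where a counter would give one exponential. The
amortized costs per element are as follows. Searches for carriers that
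end up in packets are counted in the third row.
\begin{center}
\tabcolsep1ex
\begin{tabular}{lll}
Task & Comparisons & Moves \\
\hline
Finding the segment & $\lg(n/(rb))+O(1)$ & $O(1)$ \\
Passing through the funnel & $\lg c_u+O(1)$ & $O(u)$ \\
Finding the bag & $\lg r+O(1)$ & $O(1)$ \\
Sorting the bag & $\lg b+O(1)$ & $O(1)$ \\
\hline
\end{tabular}
\end{center}

\subsection{The implicit structure}
\label{sec:structure}

Let $\lambda$ be the least power of four with $\lambda\ge\lg n$, and
set
\[
  r=\sqrt\lambda,\qquad P=\lambda^2,\qquad b=\lambda^5 .
\]
Let $C\ge2$ be a constant such that $\Gamma(c)^2\le c/2$ for all $c>C$.
Let $c_1$ be the least power of two with $c_1\ge\lg\lambda$. As long as
$i\le t$ and $c_i>C$, define
\[
  c_{i+1}=\Gamma(c_i)^2=64^{\lgs c_i}
  \qquad\text{and}\qquad s_i=c_i/c_{i+1} .
\]
Let $c_u$ be the last value defined, so $u\le t+1$. The numbers $c_i$
and $s_i$ are powers of two. The sequence $c_2,\ldots,c_u$ at least
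halves in every step and stays at least~$64$. Therefore
\begin{equation}
\label{eq:sum}
  \Gamma(s_i)\le\sqrt{c_{i+1}}
  \qquad\text{and}\qquad
  \sum_{i=1}^{u-1}\frac1{\sqrt{c_{i+1}}}
  \le\frac{1/8}{1-1/\sqrt2}<\frac12 .
\end{equation}

The algorithm runs in \emph{phases}. At the start of a phase, all but
the $N$ largest elements are in their final positions. If
$N\le n/\lambda$ we finish by heapsort, at cost $O(n)$. Otherwise we
partition the $N$ elements around those of ranks
$\lceil N/\lambda\rceil$ and $\lfloor N/16\rfloor$. These are the
pivots, and they stay in place. The number of active elements is
$m\le N/16$. All structures below are laid out in the region of the
high elements, and the low elements that the units need are swapped
into that region.

A bag is an array of $2b$ positions with its active elements at the
front. Bags are allocated consecutively and never relocated. A segment
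is a record containing slots for separators
$\sigma_1,\ldots,\sigma_{r-1}$, the number of its bags, the encoded
position and size of each of at most $r$ bags, and a funnel. A segment
with $\beta$ bags has active separators
$\sigma_1,\ldots,\sigma_{\beta-1}$, and the other separators are high.
Bag $k$, for $0\le k<\beta$, holds elements of rank~$k$.

The segments are stored in the \emph{top router}. Its number of leaves
$D_0$ is the least power of two with $D_0\ge2N/(rb)$. All active
elements of a segment lie between its key and the key of the next
segment, where these exist. Between insertions, a segment has at most
$r/2$ bags and a bag has fewer than $b$ elements. Initially there is
one segment with one empty bag.

A bundle is a concatenation of packets and plain elements stored in
consecutive units. A funnel consists of the following stages.
\begin{itemize}
\item Stage $u$ has an array of $c_u$ units and a counter modulo~$c_u$.
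\item Stage $i$, for $1\le i<u$, has a dispenser of capacity $s_i$, a
  table of $T(s_i)$ \emph{compartments} of $c_{i+1}$ units, an
  occupancy bit for each compartment, and an output array of $c_i$
  units.
\item Stage $0$ has an array of $P$ units and a counter modulo $P/c_1$.
\end{itemize}
Stage $i\ge1$ produces bundles of size~$c_i$. We maintain that such a
bundle starts with at least $f_i$ plain elements, where $f_u=c_u$ and
$f_i=s_i(f_{i+1}-L(s_i))$. We have
\[
  \frac{f_i}{c_i}=\frac{f_{i+1}}{c_{i+1}}-\frac{L(s_i)}{c_{i+1}}
  \ge\frac{f_{i+1}}{c_{i+1}}-\frac1{\sqrt{c_{i+1}}} ,
\]
so $f_i>c_i/2$ for all $i$ by~\eqref{eq:sum}. In particular
$f_{i+1}>L(s_i)$.

By Theorem~\ref{thm:dispenser}, stage $i$ with $1\le i<u$ occupies
$O(\Gamma(s_i)c_i)=O(c_i^2)$ units. A funnel therefore contains
$O(c_1^2)$ dispensers, nested ones included, each with $q\le c_1$.
Since $c_1=O(\lg\lambda)$ and $n$ is large, $c_1\le r$ and there are at
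most $r/c_1$ dispensers. We number them $0,1,2,\ldots$ in memory order
and use these numbers as offsets. Then $g<r/c_1\le r/q$. Moreover
$kr/q+g\equiv g\pmod{r/c_1}$, so different dispensers borrow different
separators of the segment, as required.

A segment occupies $Z_0=O(r\lambda+c_1^2+P)=O(\lambda^2)$ units. Its
parts are addressed relative to its start, so the top router can move
it as a block. The top router and the scratch area for spreading take
$O(D_0Z_0)=O(N/\lambda^3)$ units, for which there are enough low
elements. Lemma~\ref{lem:count} below shows that the bags take at most
$N/2+2b$ positions. Everything therefore fits among the at least
$15N/16$ high elements, together with $O(rP+b)$ further scratch
positions.

\subsection{Operations}

A phase calls \proc{Insert} on every active element and then calls
\proc{Output}.

\paragraph{\proc{Insert}}
We route the element through the top router to its segment. There we
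read the counter of stage $u$, move the element to the indicated unit,
mark it as plain, and increment the counter. If the counter wraps
around, the array is a bundle of size $c_u$ and is passed to stage
$u-1$.

Suppose stage $i$, with $1\le i<u$, receives a bundle of
size~$c_{i+1}$. It calls \proc{Draw} with the first $L(s_i)$ elements
as carriers. These are plain because $f_{i+1}>L(s_i)$. It moves the
rest of the bundle to the compartment with the returned address, which
is unused by Theorem~\ref{thm:dispenser}(a), and sets its occupancy
bit. If this was the $s_i$th call, the stage scans the occupancy bits
and fills its output array with, in this order,
\begin{enumerate}
\item the first $f_{i+1}-L(s_i)$ elements of every occupied
  compartment,
\item the other $c_{i+1}-f_{i+1}$ elements of every occupied
  compartment, and
\item the $s_iL(s_i)$ carriers output by \proc{Reset}.
\end{enumerate}
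No packet is cut and no tag is read. The result is a bundle of size
$c_i$ that starts with $f_i$ plain elements. The occupancy bits are
cleared and the bundle is passed to stage $i-1$.

Stage $0$ reads its counter, moves the bundle it receives to the
indicated part of its array, and increments the counter. If the counter
wraps around, we call \proc{Flush}. At that moment all other stages are
back in their initial states.

\paragraph{\proc{Flush}}
The dispensers first return the separators. We parse the $P$ elements
of stage~$0$ and compute the rank of each by binary search. For a plain
element this takes $\lg r$ comparisons. For an element in a packet of
order $j$ we search only the range given by
Theorem~\ref{thm:dispenser}(b), with at most $\lg r-j+1$ comparisons.
That range is valid, since the separators have not changed since the
element entered the funnel. The element is appended to one of $r$
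scratch lists according to its rank. The lengths of the lists take
$O(r\lg P)=O(\lg n)$ bits and are kept in words. Then, for each bag, we
decode its position and size, append its list, and update the size.

A bag now has fewer than $b+P\le2b$ elements. Every bag with at least
$b$ elements is partitioned around its median. The median becomes a new
separator and the elements after it go to a new bag. Both parts have at
least $b/4$ and fewer than $b$ elements. The segment now has at most
$r$ bags. If it has more than $r/2$, we divide it into two segments
with between $r/4$ and $r/2$ bags each. The second is built in scratch
space with an empty funnel, and the separator between the two becomes
its key. The dispensers then borrow their separators again. Finally the
new segment, if there is one, is added to the top router by
\proc{Split}.

\paragraph{\proc{Output}}
We move the keys of the top router into their records and visit the
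segments from left to right. In each segment the dispensers return the
separators. We scan the funnel for the fewer than $P$ active elements
left in it, compute their ranks, and append each to its bag. We sort
each bag by Lemma~\ref{lem:bag} below. The key, the bags and the active
separators are then swapped, in sorted order, into the next positions
of the region the active elements came from.

After the last segment, a scan brings the low elements back to their
region, where they are sorted by heapsort. The smallest
$\lfloor N/16\rfloor$ of the $N$ elements are now in their final
positions.

\subsection{Analysis}

The rest of this section proves our main result.

\begin{theorem}
\label{thm:main}
For every integer $t$ with $1\le t\le\lgss n$, an array of $n$ elements
can be sorted deterministically and in-place with
$n\lg n+O(n\lgst{t}n)$ comparisons, $O(tn)$ moves and $O(n\lg n)$ time
in the worst case. The hidden constants do not depend on~$t$.
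\end{theorem}

We bound the cost of a single phase and then sum over the phases.

\paragraph{The top router}
We first check that the router does not overflow.

\begin{lemma}
\label{lem:count}
A phase creates at most $1+4m/b$ bags and at most $D_0/2$ segments.
\end{lemma}
\begin{proof}
Once there are two bags, every bag has at least $b/4$ elements. Once
there are two segments, every segment has at least $r/4$ bags, so there
are at most $16m/(rb)\le N/(rb)\le D_0/2$ segments. Also $N/(rb)\ge1$,
since $N>n/\lambda$ and $n$ is large. \qed
\end{proof}

Thus Lemma~\ref{lem:router} applies. Routing an element takes
$\lg D_0\le\lg n-\lg r-\lg b+2$ comparisons. As $\lg D_0\le\lambda$,
all splits together cost $O(D_0\lambda^3(\lambda+Z_0))=O(D_0b)=O(N)$.

\paragraph{The funnels}
Stage $u$ uses $\lg c_u+O(1)$ comparisons and $O(1)$ moves per element,
amortized. Stage $0$ reads at most $\lg P\le2c_1$ bits per bundle of
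size $c_1$, so it costs $O(1)$ per element.

A complete cycle of stage $i$, for $1\le i<u$, handles $c_i$ elements.
Moving them into and out of the compartments takes $O(c_i)$ moves and
no comparisons. We postpone the searches for carriers that end up in
packets. By Theorem~\ref{thm:dispenser} and~\eqref{eq:sum}, the
remaining work of the dispenser and the handling of the occupancy bits
cost
\[
  O(\Gamma(s_i)s_i)=O\bigl(c_i/\sqrt{c_{i+1}}\bigr).
\]
By the second part of~\eqref{eq:sum}, these stages together use $O(1)$
comparisons and $O(u)$ moves per element. It remains to bound $c_u$.

\begin{lemma}
\label{lem:cu}
We have $\lg c_u=O(\lgst{t}n)$.
\end{lemma}
\begin{proof}
Let $n_0=n$ and $n_i=\lgs n_{i-1}$. Since $t\le\lgss n$, we have
$n_t\ge1$. If $u\le t$, then $c_u\le C$ and we are done. Otherwise
$u=t+1$, and we show $\lg c_{i+1}\le64(1+n_i)$ by induction on~$i$. The
case $i=0$ is clear. Every integer $y\ge0$ satisfies
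$\lgs(64(1+y))\le4+\lgs y$. Hence for $i\ge1$,
\[
  \lg c_{i+1}=6\lgs c_i=6(1+\lgs\lg c_i)\le6(5+n_i)\le64(1+n_i).
\]
Taking $i=t$ proves the lemma. \qed
\end{proof}

\paragraph{\proc{Flush}}
An element in a packet of order $j$ has exactly one postponed search,
because only plain elements are taken as carriers. That search and the
computation of its rank together take at most
\[
  (j+2)+(\lg r-j+1)=\lg r+3
\]
comparisons. A plain element needs $\lg r$. Parsing, moving the
elements, decoding the positions and sizes of the bags, returning and
borrowing separators, and building a new segment cost
$O(P+r\lambda+c_1^2)=O(P)$, which is $O(1)$ per element. Splitting a
bag costs $O(b)$, including $O(r\lambda)$ for shifting the separators
and the encoded positions and sizes. By Lemma~\ref{lem:count} all bag
splits cost $O(m)$.

\paragraph{\proc{Output}}
In one segment, the unfinished cycles of the stages, the postponed
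searches of the elements left in the funnel, and the placement of these
elements cost $O(P\lambda)$. Over all segments this is
$O(D_0\lambda^3)=O(N)$. Scanning the top router, writing the result,
and collecting and sorting the fewer than $N/\lambda$ low elements also
cost $O(N)$. The bags are sorted by multiway merging, as
in~\cite{KP99,XC26}.

\begin{lemma}
\label{lem:bag}
A bag of $\beta\le2b$ elements can be sorted with $\beta\lg b+O(\beta)$
comparisons and $O(\beta)$ moves, using $2b$ empty positions and $O(1)$
words.
\end{lemma}
\begin{proof}
We have $2b=2r^{10}$. Starting from runs of length one, we make ten
passes of $r$-way merging and one pass of two-way merging, back and
forth between the bag and the empty positions. A merge keeps the
current position in each run and a tournament tree of run numbers. This
is $O(r\lg b)=O(\lg n)$ bits, which we hold in words. Building the tree
takes fewer comparisons than there are nonempty runs. Each element then
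takes one swap and at most $\lg r$ comparisons, or one comparison in
the last pass. \qed
\end{proof}

\paragraph{All phases}
Partitioning and setting up the units cost $O(N)$. Adding up, a phase
makes $O(um+N)$ moves and at most
\[
  m\bigl((\lg n-\lg r-\lg b)+\lg c_u+\lg r+\lg b\bigr)+O(N)
  =m\lg n+m\lg c_u+O(N)
\]
comparisons. An element is active in at most one phase, so the values
of $m$ sum to at most~$n$. The values of $N$ decrease geometrically, so
they sum to $O(n)$. With $u\le t+1$ and Lemma~\ref{lem:cu} we obtain
the stated numbers of comparisons and moves.

\paragraph{Space and time}
Apart from the packed values already mentioned, the algorithm holds
$O(1)$ array positions and counts, a recursion stack, and a table of
parameters. The stack is used only inside a dispenser and its buffers.
It has depth $O(\lgs n)$, and a frame consists of $O(1)$ numbers of
$O(\lg\lambda)$ bits, since positions are relative to the segment. The
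table contains the values $c_i$ and $f_i$ and the capacities and sizes
of the nested dispensers and buffers. These are $O(u(\lgs n)^2)$
numbers of $O(\lg\lambda)$ bits, and $u\le1+\lg c_1$. Stack and table
thus take $o(\lg n)$ bits and are packed into $O(1)$ words. Every
position is computed from them in constant time, so the running time is
proportional to the above bounds on comparisons and moves. As
$u=O(\lg n)$, it is $O(n\lg n)$.

This completes the proof of Theorem~\ref{thm:main} for distinct
elements.

\appendix

\section{Sorting with identical elements}
\label{app:identical}

Equal elements could do harm in two ways. A pair of equal elements
encodes no bit, and a search could behave inconsistently on ties. A
small change to each phase excludes the first problem, and the second
does not arise.

\paragraph{Modifications}
We partition as before around the elements $e_1\le e_2$ of ranks
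$\lceil N/\lambda\rceil$ and $\lfloor N/16\rfloor$. The elements placed
before $e_1$ are low and those placed after $e_2$ are high, so their
numbers are unchanged. In the region between the pivots we move the
elements equal to $e_1$ to the left end and those equal to $e_2$ to the
right end. This costs $O(N)$ and puts them in final positions. The
remaining elements of the region are the active ones. If there are
none, the phase only sorts the low elements. Otherwise every low
element is strictly smaller than every active element, and every active
element is strictly smaller than every high element. Bits, empty
positions and the test for being active then work as before.

\paragraph{Analysis}
Active keys and separators are now only nondecreasing. The proofs of
Lemma~\ref{lem:router} and Theorem~\ref{thm:dispenser}(b) use just
that, for an active $x$, the keys or separators that are at most $x$
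form a prefix of their sequence. This is still true, and \proc{Route}
and the binary searches in \proc{Flush} all test this same predicate.

A bag is split by position after partitioning, so the size bounds are
unaffected. An element of a bag may now equal the separator or key that
follows the bag. We therefore weaken the invariant on bags: each
element is at least the separator or key before its bag, and at most
the one after it. Insertions and both kinds of splits preserve this,
and it implies that \proc{Output} writes a nondecreasing sequence. No
cost changes, so Theorem~\ref{thm:main} holds for arbitrary inputs.

\end{document}
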